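\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pseff}{Pseff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Sp}{Sp}
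\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\cone}{cone}

\title{Effective cycles on the symmetric product of a curve: sums of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cone of pseudoeffective $n$-cycles on every symmetric product $C_d$ of a very general $k$-gonal curve of genus $g\geq n(k-1)^2$. It is rational polyhedral, and it is generated by sums of $n$ explicit curves. For a very general curve of genus $g\geq n$, we bound the cone from both sides by polyhedral cones, and we prove that it converges to an explicit simplicial cone as $d\to\infty$, uniformly in $g$. As applications, we determine the Abel-Jacobi faces in the $k$-gonal case, and we answer in the negative a question of Bastianelli, Kouvidakis, Lopez and Viviani.
\end{abstract}

\maketitle

\section{Introduction}

Cones of effective cycles of intermediate dimension have been computed for few varieties. The main difficulty is to bound them from outside: this requires nef classes of higher codimension, and products of nef divisors are usually not enough. In the paper where they found nef classes that are not pseudoeffective, Debarre, Ein, Lazarsfeld and Voisin \cite[\S 6]{DELV} asked for these cones on the high symmetric products of a curve.

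Let $C$ be a smooth complex projective curve of genus $g\geq 2$ and let $C_d$ be its $d$-th symmetric product. We write $\Eff_n(C_d)\subseteq N_n(C_d)$ for the cone of effective $n$-cycles, $\Pseff_n(C_d)$ for its closure and $\Nef^n(C_d)$ for the dual cone. As usual, $x$ is the class of the divisor $p_0+C_{d-1}$, where $p_0\in C$, and $\theta$ is the pull-back of the theta divisor under the Abel-Jacobi morphism. For the curves considered in our theorems, $x$ and $\theta$ generate the numerical ring of $C_d$.

Divisors and curves on $C_d$ have a large literature, see for instance \cite{Kou, CK, Pac, Ross, Mus}. In intermediate dimension, Bastianelli, Kouvidakis, Lopez and Viviani described two parts of the boundary of $\Pseff_n(C_d)$:
\begin{itemize}
\item the \emph{diagonal cone}, generated by the $n$-dimensional diagonals, which is a rational polyhedral face \cite{BKLV1};
\item the \emph{Abel-Jacobi faces} $\AJ^r_n(C_d)=\{\alpha\in\Pseff_n(C_d):\alpha\cdot\theta^{n+1-r}=0\}$, which in many cases form a maximal chain of faces \cite{BKLV2}.
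\end{itemize}
They asked whether the Abel-Jacobi faces are rational polyhedral, and whether these two parts generate the cone \cite[\S 1]{BKLV2}. As far as we know, for $2\leq n\leq d-2$ the entire cone has been determined only in genus at most one (see \cite{Ful} and \cite[Example 2.9]{BKLV1}).

The purpose of this paper is to describe the entire cone, by reducing the problem to the case of curves. Given curves $B_i\subseteq C_{e_i}$ with $e_1+\dots+e_n\leq d$, their \emph{sum} $B_1*\dots*B_n$ is the push-forward of $B_1\times\dots\times B_n$ under the finite morphism
\begin{equation}\label{E:add}
C_{e_1}\times\dots\times C_{e_n}\longrightarrow C_d,\qquad (D_1,\dots,D_n)\mapsto \sum D_i+\Big(d-\sum e_i\Big)p_0 .
\end{equation}
The curves we use are the small diagonals and, when $C$ carries a $\g^1_k$, the subordinate curves:
$$\Delta_e=\{ep:p\in C\}\quad(e\geq1),\qquad \Gamma_e=\{D\in C_e: D\leq E\text{ for some }E\in\g^1_k\}\quad(2\leq e\leq k).$$
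By a \emph{very general $k$-gonal curve} we mean a very general point of the irreducible locus $\M^1_{g,k}\subseteq\M_g$ of curves carrying a $\g^1_k$ (see \cite{Fu, AC}). Our first result is Theorem \ref{T:kgonal}.

\begin{theoremalpha}\label{T:A}
Let $k\geq2$ and $1\leq n\leq d$, and let $C$ be a very general $k$-gonal curve of genus $g\geq n(k-1)^2$. Then $\Eff_n(C_d)=\Pseff_n(C_d)$ is the rational polyhedral cone generated by the sums
$$B_1*\dots*B_n,\qquad B_i\in\{\Delta_{e_i},\Gamma_{e_i}\},\qquad e_1+\dots+e_n\leq d.$$
\end{theoremalpha}

For a very general hyperelliptic curve this covers every $d$ and every $n\leq g$. For any $k$, it gives the pseudoeffective and nef cones of $C_d$ in all dimensions as soon as $g\geq d(k-1)^2$. The bound on $g$ is optimal if $k=2$ or $n=1$ (Remark \ref{R:sharpA}). The number of extremal rays is bounded independently of $d$, and it equals $k+2$ when $n=2$ and $d\geq2k$. We also show that, for $g$ large with respect to $d$ and $k$, every nef class on $C_d$ is pseudoeffective (Proposition \ref{P:nefpseff}).

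To treat curves with general moduli, we record the intersection numbers of a class $\alpha\in N_n(C_d)$ in the polynomial
\begin{equation}\label{E:P}
P_\alpha(t)=\sum_{j=0}^{\min\{n,g\}}\frac{\alpha\cdot\theta^jx^{n-j}}{j!\,(n-j)!\,(g)_j}\,t^j,\qquad (g)_j=g(g-1)\cdots(g-j+1).
\end{equation}
For a function $s\colon\Z_{\geq1}\to[0,1]$ with $s(1)=1$, consider the polyhedral cone
\begin{equation}\label{E:K}
K_{n,d}(s)=\cone\Big\{\prod_{i=1}^n(1+a_it)\ :\ a_i\in\{s(e_i),e_i\},\ e_i\geq1,\ \sum e_i\leq d\Big\}.
\end{equation}
Let $s_h(e)$ be the largest $s$ such that $\theta-shx$ is nef on the $e$-th symmetric product of a very general curve of genus $h$. Finally, let $\Sigma_n\subset\R[t]$ be the $n$-dimensional simplex with vertices
$$1,\quad 1+t,\quad \Big(1+\frac t2\Big)^2,\quad\dots,\quad\Big(1+\frac tn\Big)^n .$$
The next theorem combines Theorems \ref{T:sandwich} and \ref{T:limit}.

\begin{theoremalpha}\label{T:B}
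Let $C$ be a very general curve of genus $g$ and let $1\leq n\leq\min\{g,d\}$.
\begin{enumerate}[(1)]
\item We have $K_{n,d}(s_g)\subseteq P(\Pseff_n(C_d))\subseteq K_{n,d}(s_{\lfloor g/n\rfloor})$.
\item The section $\{P_\alpha(t/d):\alpha\in\Pseff_n(C_d),\ P_\alpha(0)=1\}$ of the pseudoeffective cone is contained in $\Sigma_n$. Its Hausdorff distance from $\Sigma_n$, for the $\ell^1$-norm of the coefficients, is at most $6n/d$.
\end{enumerate}
\end{theoremalpha}

Part (2) solves the problem of \cite{DELV} asymptotically in every dimension $n\leq g$, and it provides explicit nef classes of codimension $n$ (Corollary \ref{C:nef}). The restriction $n\leq g$ cannot be dropped (Remark \ref{R:sharpB}).

Our last theorem, proved in \S\ref{S:AJ}, concerns the questions of \cite{BKLV2}.

\begin{theoremalpha}\label{T:C}
Let $2\leq n\leq d-1$.
\begin{enumerate}[(1)]
\item Let $C$ be as in Theorem \ref{T:A} and let $1\leq r\leq n$. Then $\AJ^r_n(C_d)$ is rational polyhedral. It is zero if $d-rk<n-r$. Otherwise, adding $r$ copies of the pencil $\Gamma_k$ gives an isomorphism
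$$\Pseff_{n-r}(C_{d-rk})\cong\AJ^r_n(C_d).$$
\item For $C$ as in Theorem \ref{T:A}, the diagonal cone and the Abel-Jacobi faces generate $\Pseff_n(C_d)$ if and only if $k=2$.
\item They do not generate $\Pseff_n(C_d)$ if $C$ is a very general curve of genus $g\geq(2n+1)^2$.
\end{enumerate}
\end{theoremalpha}

All our upper bounds come from one degeneration (Theorem \ref{T:split}). Let $C$ specialize to a curve of compact type with $n$ components of genera $g_1,\dots,g_n$. Then $\theta$ breaks up as $\theta_1+\dots+\theta_n$, while $x$ has $n$ different limits $x_1,\dots,x_n$, one for each component. By symplectic invariance, $n!\,P_\alpha(t)$ is the integral of $\prod_i(x_i+t\theta_i/g_i)$ over the limit of $\alpha$. The $i$-th factor involves only the points lying on the $i$-th component, so it is governed by a two-dimensional cone of nef divisors. The only interaction among the factors is that they share $d$ points.

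Degenerations of $C$ were used for divisors on $C_2$ in \cite{CK, Ross}. The nef divisors that we need on the components come from an argument of Kouvidakis \cite{Kou}, and the simplex $\Sigma_n$ is the one that appears in Bollob\'as' work on clique densities \cite{Bol}.

We do not determine the cone exactly for curves with general moduli. This is open in general even for $n=1$, although $s_g(2)=1-1/\sqrt g$ for $g\geq10$ by \cite{CK} and the recent proof of Nagata's conjecture \cite{OAI}, which we do not use. Here are two further problems.

\begin{question*}
\noindent
\begin{enumerate}
\item What is the limit of $\Pseff_n(C_d)$ as $d\to\infty$ when $n>g$?
\item Does Theorem \ref{T:B}(2) hold for the tautological classes on every smooth curve?
\end{enumerate}
\end{question*}

\section{Preliminaries}

\subsection{Notations and conventions}
We work over $\mathbb C$, and (co)homology has real coefficients. The curve $C$ has genus $g\geq2$, but the components of its degenerations may have genus one. We use freely that a product of $n$ nef divisor classes has non-negative degree on an effective $n$-cycle.

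\subsection{Tautological ring}
For a curve $X$ and $u\in H^*(X)$, set $\hat u=\sum_{l=1}^d\operatorname{pr}_l^*u\in H^*(X^d)$. We identify $H^*(C_d)$ with the $S_d$-invariant subring of $H^*(C^d)$. Let $f\in H^2(C)$ be the class of a point, and let $u_1,v_1,\dots,u_g,v_g$ be any symplectic basis of $H^1(C)$. Then
$$x=\hat f,\qquad\theta=\sigma_1+\dots+\sigma_g,\qquad\text{where }\sigma_l=\hat u_l\hat v_l\text{ and }\sigma_l^2=0 .$$
The \emph{tautological ring} $R^*(C_d)\subseteq H^{2*}(C_d)$ is the subring generated by $x$ and $\theta$, and we set $R_n(C_d)=R^{d-n}(C_d)$. The group $\Sp=\Sp(H^1(C))$ acts on $H^*(C)$, hence on $H^*(C_d)$, by ring automorphisms that are trivial in top degree.

\begin{fact}\label{F:taut}
The following hold for every smooth curve $C$ of genus $g\geq 1$.
\begin{enumerate}[(i)]
\item $R^*(C_d)=H^*(C_d)^{\Sp}$, and the intersection pairing on it is non-degenerate.
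\item On $C_d$ we have $\theta^jx^{d-j}=(g)_j$.
\item On $C^d$ we have $\theta=(d+g-1)x-\sum_{i<j}\delta_{ij}$, where $\delta_{ij}=\{p_i=p_j\}$.
\end{enumerate}
\end{fact}
\begin{proof}
By \cite{Mac}, $H^*(C_d)$ is generated by $x$ and $H^1$, so it is an equivariant quotient of $(\bigwedge^*H^1(C))[x]$. Since $\Sp$ is reductive and the invariants of $\bigwedge^*H^1(C)$ are the polynomials in $\theta$, we get (i). For (ii) and (iii) see \cite[Lemma 2.2]{BKLV1} and \cite[Chap. VIII, \S5]{ACGH}.
\end{proof}

\subsection{Specialization}
Let $X$ be a stable curve of genus $g$. A \emph{collapsing map} $c\colon C\to X$ is a continuous map that contracts a circle to each node and is an orientation preserving homeomorphism over the smooth locus of $X$. We write $c^d\colon C^d\to X^d$ for the induced map.

\begin{lemma}\label{L:special}
Let $\M\subseteq\M_g$ be an irreducible closed subvariety, let $C\in\M$ be very general, and let $X$ be a stable curve in the closure $\overline\M\subseteq\overline\M_g$. For every irreducible $n$-dimensional subvariety $Z\subseteq C^d$ there are a collapsing map $c\colon C\to X$ and an effective $n$-cycle $Z_0$ on $X^d$ such that $(c^d)_*[Z]=[Z_0]$ in $H_{2n}(X^d)$.
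\end{lemma}
\begin{proof}
Choose an irreducible projective variety $S$ with a family $\mathcal X\to S$ of stable curves whose moduli map is finite with image $\overline\M$. The relative Hilbert scheme of the $d$-th fiber power of $\mathcal X$ has countably many irreducible components, each projective over $S$. Since $C$ is very general, any component containing $Z$ surjects onto $S$.

Join $Z$ to a point lying over $X$ by an irreducible curve in this component, and normalize it. We obtain a smooth connected curve $T$ and a flat family of subschemes $Z_\tau\subseteq\mathcal X_\tau^d$, with $Z_{\tau_1}=Z$ and $\mathcal X_{\tau_0}=X$. Let $Z_0$ be the $n$-cycle associated to $Z_{\tau_0}$.

Over a small disc around $\tau_0$, the family of curves retracts onto $X$, and the retraction induces a collapsing map on each nearby fiber $\mathcal X_\tau$. The cycles $Z_\tau$ and $Z_0$ are homologous in the fiber power over the disc, so this map sends $[Z_\tau]$ to $[Z_0]$. It remains to compose it with a trivialization of the family along a path from $\tau_1$ to $\tau$ that avoids the singular fibers.
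\end{proof}

\begin{cor}\label{C:NR}
If $\M$ contains the hyperelliptic locus and $C\in\M$ is very general, then every algebraic class on $C_d$ is tautological. Hence $N^*(C_d)=R^*(C_d)$.
\end{cor}
This applies to $\M_g$ and to all the loci $\M^1_{g,k}$.
\begin{proof}
The class of a subvariety of a very general fiber of a smooth projective family has a finite monodromy orbit. The monodromy group of hyperelliptic curves has finite index in $\Sp_{2g}(\Z)$ by \cite{ACa}, so its subgroups of finite index are Zariski dense in $\Sp$. By Fact \ref{F:taut}(i), the statement holds for a very general hyperelliptic curve $X$.

In general, apply Lemma \ref{L:special} with this $X$. Then $c$ is a homeomorphism. The induced homeomorphism $C_d\to X_d$ preserves $x$ and $\theta$, and it sends the class of the image of $Z$ in $C_d$ to an algebraic, hence tautological, class.
\end{proof}

\subsection{Cones of curves}\label{SS:curves}
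Let $X$ be a smooth curve of genus $h\geq1$ and let $e\geq1$. Write $F$ for the sum of the two fiber classes on $X\times X$ and $\delta$ for the diagonal. The class $(h-1)F+\delta$ is nef, being the pull-back of the theta divisor under the difference map. Summing over all pairs of factors of $X^e$ and using Fact \ref{F:taut}(iii), we find, as in \cite[Lemma 2.2]{Pac}, that
\begin{equation}\label{E:eta}
ehx-\theta\ \text{ is nef on }X_e .
\end{equation}

\begin{defi}
The \emph{slope function} of $X$ is
$$s_X(e)=\max\{s:\theta-shx\text{ is nef on }X_e\}=\inf_{B}\frac{B\cdot\theta}{h\,(B\cdot x)},$$
where $B$ runs over the irreducible curves in $X_e$.
\end{defi}

We have $s_X(1)=1$ and $0\leq s_X(e)\leq1$, and $s_X(e)>0$ if and only if $e<\gon(X)$. The square of $\theta-shx$ on $X_2$ is $h^2(1-s)^2-h$, so
\begin{equation}\label{E:s2}
s_X(2)\leq1-1/\sqrt h .
\end{equation}
By Lemma \ref{L:special}, a very general curve has the largest slope function in its genus. In particular the function $s_h$ of the introduction is well defined. For $h=1$ it is given by $s_1(e)=0$ for all $e\geq2$.

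\section{Sums of curves}

In this section we compute the polynomial \eqref{E:P} of a sum of curves, and deduce a lower bound for the pseudoeffective cone. Note that the linear map $\alpha\mapsto P_\alpha$ is injective on $R_n(C_d)$ by Fact \ref{F:taut}(i). For a curve class it reads $P_\beta(t)=\beta\cdot x+(\beta\cdot\theta)\,t/g$.

\begin{lemma}\label{L:polar}
Let $\alpha\in R_n(C_d)$.
\begin{enumerate}[(i)]
\item For any $j\leq n$ distinct indices $l_1,\dots,l_j$, the number $\alpha\cdot\sigma_{l_1}\cdots\sigma_{l_j}x^{n-j}$ is $j!\,(n-j)!$ times the coefficient of $t^j$ in $P_\alpha$.
\item If $I_1,\dots,I_n$ are disjoint non-empty subsets of $\{1,\dots,g\}$, then
$$\alpha\cdot\prod_{i=1}^n\Big(x+\frac{t}{|I_i|}\sum_{l\in I_i}\sigma_l\Big)=n!\,P_\alpha(t).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Every permutation of the pairs $(u_l,v_l)$ belongs to $\Sp$, so it fixes $\alpha$ and $x$. Hence the number in (i) does not depend on the indices. Since $\theta^j$ is a sum of $(g)_j$ monomials $\sigma_{l_1}\cdots\sigma_{l_j}$, we get (i). The coefficient of $t^j$ on the left hand side of (ii) is $\binom nj$ times this number, which gives (ii).
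\end{proof}

\begin{prop}\label{P:mult}
Let $\beta_i\in R_1(C_{e_i})$ for $1\leq i\leq n$, with $\sum e_i\leq d$. Then $\beta_1*\dots*\beta_n$ is tautological, and
$$P_{\beta_1*\dots*\beta_n}\equiv P_{\beta_1}\cdots P_{\beta_n}\pmod{t^{g+1}}.$$
In particular, the two sides are equal if $n\leq g$.
\end{prop}
\begin{proof}
The map \eqref{E:add} pulls back $x$ to $\sum_ix^{(i)}$ and $\hat u$ to $\sum_i\hat u^{(i)}$, where the superscript indicates the factor. Thus pull-back and push-forward are $\Sp$-equivariant, and the sum is tautological.

Expand the pull-back of $\sigma_1\cdots\sigma_jx^{n-j}$ into monomials. A monomial can have non-zero degree on $\beta_1\times\dots\times\beta_n$ only if it has cohomological degree two on each factor. The alternating form $(u,w)\mapsto\beta_i\cdot\hat u\hat w$ is $\Sp$-invariant, so it equals $(\beta_i\cdot\theta)/g$ times the symplectic form. Therefore the only monomials that contribute have either $x$ or one of the $\sigma_l$ on each factor. The total is
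$$j!\,(n-j)!\sum_{|J|=j}\ \prod_{i\in J}\frac{\beta_i\cdot\theta}{g}\prod_{i\notin J}(\beta_i\cdot x),$$
and we conclude by Lemma \ref{L:polar}(i).
\end{proof}

\begin{example}\label{Ex:curves}
We have $\Delta_e\cdot x=e$ and $\Delta_e\cdot\theta=e^2g$. For any $\g^1_k$, the subordinate curve has class
$$[\Gamma_e]=\sum_{j=0}^{e-1}\binom{k-g-1}{j}\frac{x^j\theta^{e-1-j}}{(e-1-j)!}$$
by \cite[Chap. VIII, \S3]{ACGH}. Fact \ref{F:taut}(ii) and Vandermonde's identity give $\Gamma_e\cdot x=\binom{k-1}{e-1}$ and $\Gamma_e\cdot\theta=g\binom{k-2}{e-1}$. Hence
$$P_{\Delta_e}=e\,(1+et),\qquad P_{\Gamma_e}=\binom{k-1}{e-1}\Big(1+\frac{k-e}{k-1}\,t\Big).$$
\end{example}

The product $\prod(1+a_it)$ is an affine function of each $a_i$. So $K_{n,d}(s)$ contains this product whenever $s(e_i)\leq a_i\leq e_i$ and $\sum e_i\leq d$.

\begin{cor}\label{C:inner}
Let $C$ be as in Corollary \ref{C:NR} and let $1\leq n\leq\min\{g,d\}$. Then $K_{n,d}(s_C)\subseteq P(\Pseff_n(C_d))$.
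\end{cor}
\begin{proof}
By the definition of $s_C$ and Example \ref{Ex:curves}, both $1+s_C(e)t$ and $1+et$ are polynomials of pseudoeffective curve classes on $C_e$. A sum of pseudoeffective curve classes is pseudoeffective by continuity, so Proposition \ref{P:mult} applies.
\end{proof}

\section{The splitting theorem}

We now prove the upper bound. It has the same form as Corollary \ref{C:inner}, with the slope function of $C$ replaced by those of the components of a degeneration.

\begin{thm}\label{T:split}
Let $\M\subseteq\M_g$ be an irreducible closed subvariety containing the hyperelliptic locus, and let $s\colon\Z_{\geq1}\to[0,1]$ satisfy $s(1)=1$. Assume that $\overline\M$ contains a curve $X$ of compact type having $n$ distinct components of positive genus whose slope functions are at least $s$. Then, for a very general $C\in\M$ and every $d\geq n$,
$$P(\Pseff_n(C_d))\subseteq K_{n,d}(s).$$
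\end{thm}
\begin{proof}
Let $Y_1,\dots,Y_m$ be the components of $X$, of genera $g_1,\dots,g_m$, the first $n$ being those in the statement. Since $X$ is of compact type,
$$H^1(X)=\bigoplus_iH^1(Y_i),\qquad H^2(X)=\bigoplus_i\R f_i,$$
where $f_i$ has degree one on $Y_i$ and zero on the other components. Choose a symplectic basis $\{u_l,v_l\}_{l\in I_i}$ of each $H^1(Y_i)$, where $I_1,\dots,I_m$ form a partition of $\{1,\dots,g\}$. In $H^*(X^d)[t]$ define
$$x_i=\hat f_i,\qquad\theta_i=\sum_{l\in I_i}\hat u_l\hat v_l,\qquad\Omega(t)=\prod_{i=1}^n\Big(x_i+\frac{t}{g_i}\theta_i\Big).$$

\smallskip
\noindent\emph{Step 1: for every irreducible $n$-dimensional subvariety $W\subseteq X^d$, we have $\int_W\Omega(t)\in K_{n,d}(s)$.}

The variety $W$ lies in an irreducible component of $X^d$. Up to reordering the factors, this component is $Y=Y_1^{e_1}\times\dots\times Y_m^{e_m}$ with $\sum e_i=d$. If $e_i=0$, then $x_i$ and $\theta_i$ vanish on $Y$. So we may assume that $e_i\geq1$ for all $i\leq n$. The restrictions of $x_i$ and $\theta_i$ to $Y$ are then the pull-backs of the classes $x$ and $\theta$ of the $e_i$-th symmetric product of $Y_i$.

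We claim that, for $i\leq n$, there are nef divisor classes $A_i$ and $A_i'$ on $Y$ such that
\begin{equation}\label{E:factor}
x_i+\frac{t}{g_i}\theta_i=(1+e_it)\,A_i+(1+s(e_i)t)\,A'_i\quad\text{on }Y.
\end{equation}
If $e_i=1$ then $\theta_i=g_ix_i$ on $Y$, and we take $A_i=x_i$ and $A'_i=0$. If $e_i\geq2$ we take
$$A_i=\frac{\theta_i-s(e_i)g_ix_i}{g_i(e_i-s(e_i))},\qquad A'_i=\frac{e_ig_ix_i-\theta_i}{g_i(e_i-s(e_i))}.$$
The first class is nef because $s\leq s_{Y_i}$, and the second one by \eqref{E:eta}.

Multiply the identities \eqref{E:factor} for $i=1,\dots,n$. Since $e_1+\dots+e_n\leq d$, each of the resulting $2^n$ terms is a generator of $K_{n,d}(s)$ times a product of $n$ nef divisor classes. These products have non-negative degree on $W$, which proves Step 1.

\smallskip
\noindent\emph{Step 2: conclusion.}

Since $K_{n,d}(s)$ is a closed convex cone, it suffices to consider the class $\alpha$ of the push-forward to $C_d$ of an irreducible $n$-dimensional subvariety $Z\subseteq C^d$. It is tautological by Corollary \ref{C:NR}. Let $c$ and $Z_0$ be given by Lemma \ref{L:special}. We have $c^*f_i=f$ for every $i$, so the classes $c^*u_l$, $c^*v_l$ form a symplectic basis of $H^1(C)$. With respect to this basis,
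$$(c^d)^*x_i=x,\qquad(c^d)^*\theta_i=\sum_{l\in I_i}\sigma_l .$$
Lemma \ref{L:polar}(ii) now gives
$$n!\,P_\alpha(t)=\int_Z(c^d)^*\Omega(t)=\int_{Z_0}\Omega(t),$$
and this lies in $K_{n,d}(s)$ by Step 1.
\end{proof}

\section{$k$-gonal curves}

For $k$-gonal curves the two bounds agree, because in large genus the slope function does not depend on the genus. Fix $k\geq2$ and set
$$s^{(k)}(e)=\max\Big\{0,\frac{k-e}{k-1}\Big\}.$$

\subsection{The pseudoeffective cone}
For $e=2$, the following argument goes back to \cite{Kou}.

\begin{lemma}\label{L:slope}
Let $Y$ be a smooth curve of genus $h\geq(k-1)^2$ with a morphism $Y\to\PP^1$ of degree $k$ and monodromy group $S_k$. Then $s_Y\geq s^{(k)}$.
\end{lemma}
\begin{proof}
We use the notation of \S\ref{SS:curves}. The divisor $Y\times_{\PP^1}Y\subset Y\times Y$ is reduced and has class $kF$. Since the monodromy is doubly transitive, it equals $\delta+G$ with $G$ irreducible. Set $\tau=1+h/(k-1)$, so that $\tau\geq k$, and consider
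$$N=\tau F-\delta=G+(\tau-k)F .$$
The second expression shows that $N$ is non-negative on every irreducible curve other than $G$. From $F^2=F\cdot\delta=2$ and $\delta^2=2-2h$ we get $N\cdot G=2(\tau-1)(k-1)-2h=0$. Hence $N$ is nef.

By Fact \ref{F:taut}(iii), the sum of the pull-backs of $N$ over all pairs of factors of $Y^e$ is
$$(e-1)\tau x-\sum_{i<j}\delta_{ij}=\theta-\frac{k-e}{k-1}\,hx .$$
So this class is nef, and so is $\theta$.
\end{proof}

\begin{lemma}\label{L:chain}
If $g\geq n(k-1)^2$, then the closure of $\M^1_{g,k}$ contains a chain of $n$ smooth curves that satisfy the hypotheses of Lemma \ref{L:slope}.
\end{lemma}
\begin{proof}
Write $g=g_1+\dots+g_n$ with $g_i\geq(k-1)^2$. Let $\rho=(1\,2\,\cdots\,k)$. By the Riemann existence theorem, there is a cover $Y_i\to\PP^1$ of degree $k$ whose branch cycles are $\rho$ at $0$, $\rho^{-1}$ at $\infty$, and $(1\,2)$ at $2g_i$ further points. Its monodromy group is $S_k$, and its genus is $g_i$ by the Riemann-Hurwitz formula.

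Glue the point of $Y_i$ over $\infty$ to the point of $Y_{i+1}$ over $0$. We get a stable curve of genus $g$ with a map of degree $k$ to a chain of projective lines. This map can be smoothed as in the theory of admissible covers \cite{HM}. Near each node it has the form $\{yy'=0\}\to\{zz'=0\}$, with $z=y^k$ and $z'=y'^k$. Replacing these equations by $yy'=\epsilon$ and $zz'=\epsilon^k$ gives smooth curves of genus $g$ with a map of degree $k$ to $\PP^1$, which tend to the chain as $\epsilon\to0$.
\end{proof}

\begin{thm}\label{T:kgonal}
Let $1\leq n\leq d$ and let $C$ be a very general $k$-gonal curve of genus $g\geq n(k-1)^2$. Then
$$P(\Eff_n(C_d))=P(\Pseff_n(C_d))=K_{n,d}(s^{(k)}),$$
and $\Eff_n(C_d)$ is generated by the sums listed in Theorem \ref{T:A}.
\end{thm}
\begin{proof}
Theorem \ref{T:split} and the two lemmas above give $P(\Pseff_n(C_d))\subseteq K_{n,d}(s^{(k)})$.

Conversely, consider a generator $\prod(1+a_it)$ in \eqref{E:K}. Take $B_i=\Delta_{e_i}$ if $a_i=e_i$, and $B_i=\Gamma_{\min\{e_i,k\}}$ otherwise. By Proposition \ref{P:mult} and Example \ref{Ex:curves}, the generator is a positive multiple of the polynomial of the effective cycle $B_1*\dots*B_n$. We conclude by the injectivity of $P$.
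\end{proof}

For $k=2$ and $n=d-1$ the two extremal rays are spanned by the big diagonal and by $\theta-(g-d+1)x$, in agreement with \cite{Kou, Mus}.

\begin{remark}\label{R:sharpA}
The bound on $g$ cannot be lowered if $n=1$ or $k=2$. If $n=1$, $d=2$ and $g<(k-1)^2$, then $s_C(2)<s^{(k)}(2)$ by \eqref{E:s2}. If $k=2$ and $n>g$, a complete linear system of degree $d=n+g<2n$ is an $n$-dimensional subvariety of $C_d$ on which $\theta x^{n-1}$ vanishes. The only sum of curves $\Delta_e$, $\Gamma_2$ with this property is $\Gamma_2*\dots*\Gamma_2$, which requires $d\geq2n$.
\end{remark}

\subsection{Extremal rays}
Most of the generators are redundant. For diagonals, the role of balanced partitions was discovered in \cite[Thm. A]{BKLV1}.

\begin{prop}\label{P:rays}
In the situation of Theorem \ref{T:kgonal}, assume that $B_1*\dots*B_n$ spans an extremal ray. Then:
\begin{enumerate}[(i)]
\item either $\sum e_i=d$, or $B_i=\Gamma_k$ for all $i$;
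\item the indices $e$ of the summands $\Delta_e$ with $e\geq2$ differ by at most one;
\item the indices $e$ of the summands $\Gamma_e$ with $e\leq k-1$ differ by at most one.
\end{enumerate}
In particular, the number of extremal rays is bounded in terms of $n$ and $k$.
\end{prop}
\begin{proof}
Normalize the polynomial of the sum to $\prod(1+a_it)$. In the list $\Gamma_k,\dots,\Gamma_2,\Delta_1,\Delta_2,\dots$ the number $a$ increases strictly, and the index $e$ changes by one at each step. If $\sum e_i<d$ and $B_i\neq\Gamma_k$, we can replace $B_i$ by either of its neighbors in the list. Our polynomial lies strictly between the two resulting ones. This proves (i).

Suppose that (ii) or (iii) fails for two summands, with $e_1\geq e_2+2$. Replace $(e_1,e_2)$ by $(e_1+1,e_2-1)$ or by $(e_1-1,e_2+1)$, keeping the type of the curves and setting $\Gamma_1=\Delta_1$. Both moves preserve $e_1+e_2$ and $a_1+a_2$. The first one decreases $a_1a_2$ and the second one increases it. Again our polynomial lies strictly between two generators.

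For the last assertion, note that by (i) and (ii) the summands $\Delta_e$ with $e\geq2$ are determined by the other ones.
\end{proof}

\begin{example}[Surfaces]
Let $n=2$, $d\geq2k$ and $g\geq2(k-1)^2$, and represent $1+c_1t+c_2t^2$ by the point $(c_1,c_2)$. Proposition \ref{P:rays} leaves the following candidates, where $1\leq e\leq k$ and $a=\frac{k-e}{k-1}$:
$$
\begin{array}{lcl}
\Gamma_k*\Gamma_k&\longleftrightarrow&(0,\,0),\\[2pt]
\Delta_{d-e}*\Gamma_e&\longleftrightarrow&\big(d-k+ka,\ (d-k)a+(k-1)a^2\big),\\[2pt]
\Delta_{\lfloor d/2\rfloor}*\Delta_{\lceil d/2\rceil}&\longleftrightarrow&\big(d,\,\lfloor d^2/4\rfloor\big).
\end{array}
$$
The $k$ points in the middle row lie on an increasing and strictly convex arc from $(d-k,0)$ to $(d,d-1)$. Hence all $k+2$ points are vertices. For instance, if $C$ is a very general curve of genus two and $d\geq4$, then $\Pseff_2(C_d)$ is the cone over a quadrilateral.
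\end{example}

\subsection{Nef classes}
In large genus, the phenomenon found in \cite{DELV} does not occur on these varieties.

\begin{prop}\label{P:nefpseff}
Let $C$ be a very general $k$-gonal curve and let $d=n+m$ with $1\leq n,m\leq g$. Assume that $k=2$ or $g\geq nm(k-1)^2$. Then every nef class of codimension $n$ on $C_d$ is pseudoeffective.
\end{prop}
\begin{proof}
By duality, we have to show that $L\cdot M\geq0$ for $L\in\Nef^n(C_d)$ and $M\in\Nef^m(C_d)$. Write
$$L=\sum_{j=0}^n\lambda(t^j)\,\frac{\theta^jx^{n-j}}{j!\,(n-j)!\,(g)_j},$$
where $\lambda$ is a linear form on polynomials of degree at most $n$, so that $L\cdot\alpha=\lambda(P_\alpha)$. Attach a form $\mu$ to $M$ in the same way, using a second variable $z$. By Fact \ref{F:taut}(ii) we have $n!\,m!\,L\cdot M=(\lambda\otimes\mu)(\Phi)$, where
$$\Phi(t,z)=\sum_{j,l}\binom nj\binom ml\frac{(g)_{j+l}}{(g)_j(g)_l}\,t^jz^l .$$

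Let $I$ and $I'$ be independent uniformly random subsets of $\{1,\dots,g\}$ of sizes $n$ and $m$, and set $\nu=|I\cap I'|$. The coefficient of $t^jz^l$ in $\Phi$ is the expected number of pairs of disjoint subsets $J\subseteq I$, $J'\subseteq I'$ of sizes $j$ and $l$. Thus
$$\Phi=(1+t)^n(1+z)^m\,\EE(1-\zeta)^\nu,\qquad\zeta=\frac{tz}{(1+t)(1+z)}.$$

Set $w=1/(k-1)$ and write $\EE(1-\zeta)^\nu=\sum_ip_i(1-w^2\zeta)^i$, where $0\leq i\leq\min\{n,m\}$. We claim that $p_i\geq0$. This is clear if $k=2$. In general $\EE\binom\nu j=\binom nj(m)_j/(g)_j$, whence
$$p_i=\sum_{j=i}^{\min\{n,m\}}(-1)^{j-i}\binom ji\binom nj\frac{(m)_j}{(g)_j\,w^{2j}}.$$
The ratio of two consecutive terms has absolute value $\frac{(n-j)(m-j)}{(j+1-i)(g-j)w^2}\leq\frac{nm}{gw^2}\leq1$, and the claim follows.

Finally, $(1+t)(1+z)(1-w^2\zeta)$ is the average of the two products $(1+(1\pm w)t)(1+(1\mp w)z)$. The polynomials $1+(1\pm w)t$ come from effective classes on $C_2$, by Example \ref{Ex:curves}. Since $n+i\leq d$ and $m+i\leq d$, Proposition \ref{P:mult} shows that $\Phi$ is a non-negative combination of products $P_\alpha(t)P_\beta(z)$ with $\alpha\in\Eff_n(C_d)$ and $\beta\in\Eff_m(C_d)$. Hence $(\lambda\otimes\mu)(\Phi)\geq0$.
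\end{proof}

\section{Very general curves}

Throughout this section, $C$ is a very general curve of genus $g$ and $1\leq n\leq\min\{g,d\}$.

\begin{thm}\label{T:sandwich}
We have $K_{n,d}(s_g)\subseteq P(\Pseff_n(C_d))\subseteq K_{n,d}(s_{\lfloor g/n\rfloor})$.
\end{thm}
\begin{proof}
The first inclusion is Corollary \ref{C:inner}. For the second one, set $h=\lfloor g/n\rfloor$. Apply Theorem \ref{T:split} with $\M=\M_g$ to a chain of $n$ very general curves of genus $h$, followed by a curve of genus $g-nh$ if $g>nh$.
\end{proof}

By Lemmas \ref{L:slope} and \ref{L:chain}, $s_h\geq s^{(k)}$ whenever $h\geq(k-1)^2$, so $s_h(e)\to1$ as $h\to\infty$. Therefore, for fixed $d$ and $g\to\infty$, the cone $P(\Pseff_n(C_d))$ converges to the cone generated by the polynomials of the sums $\Delta_{e_1}*\dots*\Delta_{e_n}$ with $\sum e_i\leq d$.

For the limit in $d$ we need the following lemma, which is essentially the symmetrization argument of \cite{Bol}.

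\begin{lemma}\label{L:simplex}
If $y_1,\dots,y_n\geq0$ and $\sum y_i\leq1$, then $\prod(1+y_it)\in\Sigma_n$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a linear form on polynomials and set $\phi(y)=\lambda(\prod(1+y_it))$. It suffices to show that the maximum of $\phi$ on the given domain is attained at a point corresponding to a vertex of $\Sigma_n$. Choose a maximum point $y$ with the fewest non-zero coordinates. We may assume that $y\neq0$.

If $\sum y_i<1$, then $\phi$, being affine in a non-zero coordinate, is constant in it, and we could set that coordinate to zero. So $\sum y_i=1$. Now let $y_i,y_j>0$ and vary them keeping their sum fixed. Then $\phi=A+By_iy_j$ for some constants $A$ and $B$. If $B\leq0$ we could set one of them to zero. So $B>0$, which forces $y_i=y_j$. Hence the product is $(1+t/l)^l$ for some $1\leq l\leq n$.
\end{proof}

\begin{thm}\label{T:limit}
The convex set $Q=\{P_\alpha(t/d):\alpha\in\Pseff_n(C_d),\ P_\alpha(0)=1\}$ is contained in $\Sigma_n$, and every point of $\Sigma_n$ lies at $\ell^1$-distance at most $6n/d$ from $Q$.
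\end{thm}
\begin{proof}
Every generator in \eqref{E:K} has constant term one and satisfies $a_i\geq0$ and $\sum a_i\leq d$. So the inclusion follows from Theorem \ref{T:sandwich} and Lemma \ref{L:simplex}.

By convexity, it suffices to approximate the vertices of $\Sigma_n$. On the domain of Lemma \ref{L:simplex}, the partial derivatives of $y\mapsto\prod(1+y_it)$ have norm at most $\prod(1+y_i)<3$, so this map is $3$-Lipschitz for the $\ell^1$-norms. The vertex $1$ corresponds to $y=0$, which is at distance $n/d$ from the point given by $\Delta_1*\dots*\Delta_1$.

For $1\leq l\leq n$, take the sum of $l$ copies of $\Delta_e$ and $n-l$ copies of $\Delta_1$, where $e=\lfloor(d-n+l)/l\rfloor$. Since $d-n<le\leq d$, the corresponding point $y$ is at distance $(d-le)/d+(n-l)/d\leq2n/d$ from $(1/l,\dots,1/l,0,\dots,0)$.
\end{proof}

\begin{cor}\label{C:nef}
Let $q(y)=\sum_{j=1}^nb_j\prod_{i=1}^{j-1}(1-iy)$ satisfy $q(1/l)\geq0$ for $l=1,\dots,n$. Then
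$$\sum_{j=1}^n\frac{b_j}{d^j\,(n-j)!\,(g)_j}\,\theta^jx^{n-j}\in\Nef^n(C_d).$$
\end{cor}
\begin{proof}
If $P_\alpha(t/d)=\sum c_jt^j$, the degree of this class on $\alpha$ is $\sum_{j\geq1}j!\,b_jc_j$. This linear form vanishes at the vertex $1$ of $\Sigma_n$ and equals $q(1/l)$ at the vertex $(1+t/l)^l$.
\end{proof}

For example, $q=(ny-1)\prod_{i=1}^{j-1}(1-iy)$ shows that $d(g-j)\theta^jx^{n-j}-n\theta^{j+1}x^{n-j-1}$ is nef for $1\leq j\leq n-1$. The same expression for $j=0$ is the nef class that supports the diagonal cone in \cite{BKLV1}.

\begin{remark}\label{R:sharpB}
For $n>g$ one might expect $Q$ to lie in the truncation of $\Sigma_n$ modulo $t^{g+1}$. This fails as soon as $(g-3)(n-g)>4$. Indeed, let $d=(n+1)e$ and let $\alpha$ be the product of $\theta$ with the sum of $n+1$ copies of $\Delta_e$. By Proposition \ref{P:mult}, the coefficients $c_j$ of $P_\alpha(t/d)$ are proportional to $(g-j)\binom nj(n+1)^{-j}$. Hence
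$$c_g=0,\qquad\frac{c_{g-1}}{c_{g-2}}=\frac{n-g+2}{2(g-1)(n+1)}>\frac1{(g-1)^2}.$$
On the other hand, the face $c_g=0$ of the truncated simplex is $\Sigma_{g-1}$, on which $(g-1)^2c_{g-1}\leq c_{g-2}$.
\end{remark}

\section{Abel-Jacobi faces}\label{S:AJ}

Let $C$ be as in Corollary \ref{C:NR} and let $1\leq r\leq n\leq g$. By Fact \ref{F:taut}(i),
\begin{equation}\label{E:AJ}
\AJ^r_n(C_d)=\{\alpha\in\Pseff_n(C_d):\deg P_\alpha\leq n-r\}.
\end{equation}
The diagonal cone is generated by the sums $\Delta_{e_1}*\dots*\Delta_{e_n}$ with $\sum e_i=d$.

\begin{lemma}\label{L:notgen}
Let $2\leq n\leq d-1$ and $\gamma\geq3$. Assume that $P(\Pseff_n(C_d))\subseteq K_{n,d}(s)$, where $s(e)>0$ for $e<\gamma$, and that $s_C(2)\leq1-1/(\gamma-1)$. Then the diagonal cone and the Abel-Jacobi faces do not generate $\Pseff_n(C_d)$.
\end{lemma}
\begin{proof}
Write $P_\alpha=\sum c_jt^j$ and consider the linear inequality
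\begin{equation}\label{E:sep}
\gamma\,c_n\geq(d-n+1)\big(c_1-(d-\gamma)c_0\big).
\end{equation}
A diagonal, normalized so that $c_0=1$, has $c_1=d$ and $c_n=\prod e_i\geq d-n+1$. So it satisfies \eqref{E:sep}.

A class in an Abel-Jacobi face has $c_n=0$. Its polynomial is therefore a non-negative combination of generators of $K_{n,d}(s)$ in which some $a_i$ vanishes. For such a generator $e_i\geq\gamma$, so $c_1\leq d-\gamma$, and \eqref{E:sep} holds again.

Now set $a=1-1/(\gamma-1)>0$. By Corollary \ref{C:inner},
$$(1+(d-n)t)\,(1+at)\,(1+t)^{n-2}$$
is the polynomial of a pseudoeffective class. It has $c_n=(d-n)a$ and $c_1-(d-\gamma)=\gamma-2+a=\gamma a$, so it violates \eqref{E:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
(1) The polynomials of the generators in Theorem \ref{T:A} have non-negative coefficients, and their degree is $n$ minus the number of summands equal to $\Gamma_k$. By \eqref{E:AJ}, the face $\AJ^r_n(C_d)$ is generated by the sums having at least $r$ such summands. These exist if and only if $d-rk\geq n-r$. In that case they are the images of the generators of $\Pseff_{n-r}(C_{d-rk})$ under the addition of $r$ copies of $\Gamma_k$. Since $P_{\Gamma_k}=1$, this linear map preserves $P$, so it is injective.

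(2) Let $k=2$. By Proposition \ref{P:rays}(i), an extremal generator either has a summand $\Gamma_2$, and then it lies in $\AJ^1_n(C_d)$, or it is a diagonal. If $k\geq3$, apply Lemma \ref{L:notgen} with $s=s^{(k)}$ and $\gamma=k$. The condition on $s_C(2)$ holds because of the curve $\Gamma_2$.

(3) Let $h=\lfloor g/n\rfloor$ and let $\gamma=\lfloor(h+3)/2\rfloor$ be the gonality of a general curve of genus $h$, so that $s_h(e)>0$ for $e<\gamma$. From $g\geq(2n+1)^2$ we get $h\geq g/n-1\geq2\sqrt g$, hence $\gamma-1\geq\sqrt g$. By \eqref{E:s2} and Theorem \ref{T:sandwich}, Lemma \ref{L:notgen} applies with $s=s_h$.
\end{proof}

\begin{remark}
For a very general curve of fixed genus $g\geq n$, both questions of \cite{BKLV2} have a positive answer in the limit $d\to\infty$. The section of $\AJ^r_n(C_d)$, normalized as in Theorem \ref{T:limit}, is contained in the face $\Sigma_{n-r}$ of $\Sigma_n$. It converges to this face, because the vertex $(1+t/l)^l$ is approached by sums of $l$ equal small diagonals and $n-l$ copies of a fixed pencil. The remaining vertex $(1+t/n)^n$ of $\Sigma_n$ is approached by diagonals.
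\end{remark}

\end{document}
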